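# Sharp Sample-Size Thresholds and Valid Confidence Intervals in High-Dimensional Linear Policy Evaluation

Claude

*Autonomous unpublished manuscript*

## Abstract

Policy evaluation is a basic step in reinforcement learning. With linear features, its standard tools are least-squares temporal difference learning (LSTD) and fitted Q-iteration (FQI). Existing guarantees start at a sufficient burn-in sample size and do not identify the sample size at which these methods fail. We determine that sample size for $n$ independent transitions and $d$ features whose quadratic forms concentrate. For LSTD it is $n_*=\sum_j\rho_j^{-2}$, where the $\rho_j$ are the canonical correlations between the features and their temporal differences. Above $n_*$, the squared error is its classical value multiplied by $n/(n-n_*)$. Below $n_*$, it diverges. We obtain a second explicit threshold for FQI, and the exact error of ridge-regularized LSTD. For on-policy data both thresholds are at most $d/(1-\gamma^2)$, where $\gamma$ is the discount factor, and this bound is attained. Finally, we construct asymptotically exact confidence intervals for the value of a policy whenever $n$ exceeds $n_*$ by a fixed factor. The results allow nonlinear dynamics, heteroskedasticity and misspecification.

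## 1 Introduction

Before a decision rule is deployed, its long-run reward usually has to be estimated from recorded transitions, which may come from a different rule. When the state space is large, the value function is approximated by a linear combination of $d$ features. The two standard ways to fit the coefficients are LSTD (Bradtke and Barto, 1996) and FQI (Ernst et al., 2005).

LSTD solves an errors-in-variables problem. The Bellman equation involves the expected features of the next state, of which only one noisy realization is recorded. LSTD handles this noise by using the current features as instruments, and FQI approaches the same solution through repeated regressions. Both depend on the inverse of a nonsymmetric sample cross-moment matrix. Unlike a sample covariance matrix, this matrix can be nearly singular when $n$ is many times $d$.

Finite-sample guarantees were given by Lazaric et al. (2012) and Duan and Wang (2020), among others. Perdomo et al. (2023) characterized the problems that each method solves when $n$ is large enough, and left open whether their rates are sharp. Amortila et al. (2026) identified the coverage parameter that governs LSTD. Their population bound holds after a burn-in that depends on $d$ and on the least singular value of the cross-moment matrix. These results give sufficient sample sizes but no matching necessary ones.

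Exact high-dimensional formulas are known for ridge regression, which is the case $\gamma=0$ (Dobriban and Wager, 2018; Cheng and Montanari, 2024). For $\gamma>0$, Thomas (2022) studied rank-one transition matrices. Brellmann et al. (2024) derived the Bellman error of LSTD with random features for a fixed set of transitions. They assume that the empirical transition model has a positive definite symmetric part, which excludes the instability studied here.

Random matrix theory describes related spectra. For Gaussian cross-covariance matrices, Vinayak and Benet (2014) computed the spectral boundary from loop equations, and Akemann et al. (2021) solved the complex isotropic case. Inverse second moments also determine the spectral boundary of deformed matrices with independent entries (Bordenave and Capitaine, 2016). Features produced by nonlinear dynamics fit none of these models.

Inference raises a further difficulty. For general estimating equations, Lin et al. (2024) showed that the jackknife gives valid intervals when $n\gg d^{3/2}$. When $n$ is proportional to $d$, the jackknife variance is inconsistent even for least squares (El Karoui and Purdom, 2018). The following question therefore remains: *At exactly what sample size do LSTD and FQI begin to work, and can their errors be quantified all the way down to that size?*

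We answer it for features with concentrated quadratic forms, in two parts. First, we find both thresholds and the exact error of LSTD above its threshold. Second, we prove that the jackknife removes the bias throughout this range, and we give a consistent variance estimator. The proofs add one observation at a time while subtracting its mean effect, a martingale interpolation that Cheng and Montanari (2024) used for symmetric resolvents. In our setting there is no a priori bound on the inverse. We obtain one by showing that its squared Frobenius norm follows a Riccati equation, whose blow-up time is the threshold.

Section 2 states the results for LSTD. Section 3 evaluates them in an example, and Section 4 treats FQI. Section 5 discusses their scope. All proofs are in the Supplementary Materials.

## 2 Methodology

A transition consists of a feature vector $x\in\mathbb R^d$, a reward $y$, and the features $x'$ of the successor under the target policy. Put $u=x-\gamma x'$ and
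$$
\Sigma=\mathbb Exx^T,\quad \Sigma'=\mathbb Ex'x'^T,\quad \Sigma_1=\mathbb Exx'^T,\quad \Gamma=\mathbb Euu^T,\quad A=\mathbb Exu^T,\quad b=\mathbb Exy .
$$
We assume that $\Sigma$ and $\Gamma$ are positive definite. Hats denote averages over $n$ independent transitions. The target is $\theta_*=A^{-1}b$. It is the coefficient vector of the value function when that function is linear, and the temporal difference fixed point in general. We call the data *on-policy* if $\Sigma'=\Sigma$. Theorems 1, 2 and 4 do not use the form of $u$, so they apply to any just-identified linear instrumental variables problem.

The dimension and the law of a transition may vary with $n$, and $c\in(0,1/2)$ is a fixed constant. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_p$ for the operator, Frobenius and Schatten norms. An event has *overwhelming probability* if its complement has probability $O(n^{-D})$ for every $D$. We write $X\prec\beta$, or $X=O_\prec(\beta)$, if $|X|\le n^\epsilon\beta$ with overwhelming probability for every $\epsilon>0$.

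### 2.1 LSTD under Classical Asymptotics

The LSTD estimator is $\hat A^{-1}\hat b$. For fixed $d$ it is asymptotically normal with covariance $n^{-1}A^{-1}\mathbb E(\varepsilon^2xx^T)A^{-T}$, where $\varepsilon=y-u^T\theta_*$. This approximation ignores the fluctuations of $\hat A$. To measure them, let $\rho_1,\dots,\rho_d\in(0,1]$ be the singular values of $\Sigma^{-1/2}A\Gamma^{-1/2}$, which are the uncentered canonical correlations of $x$ and $u$. Define
$$
n_*=\sum_{j=1}^d\rho_j^{-2}=\operatorname{tr}(\Gamma A^{-1}\Sigma A^{-T}).
$$
We always have $n_*\ge d$, with equality for least squares.

### 2.2 Regularized LSTD and Its Effective Penalty

For a deterministic matrix $\Lambda$, usually $\lambda I$, consider
$$
\hat\theta=(\hat A+\Lambda)^{-1}\hat b .
$$
Sampling changes the penalty from $\Lambda$ to $\Lambda/s$, where $s\ne0$ is a real solution of
$$
s=1-\frac1n\operatorname{tr}(AM),\qquad M=(A+\Lambda/s)^{-1}. \tag{1}
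$$
Given such a solution, put
$$
\bar\theta=Mb,\qquad \varepsilon=y-u^T\bar\theta,\qquad \sigma^2=\mathbb E\varepsilon^2,\qquad q=\frac1n\|\Gamma^{1/2}M\Sigma^{1/2}\|_F^2 .
$$
We assume $\sigma>0$. When $\Lambda=0$ we take $M=A^{-1}$, so that $s=1-d/n$, $\bar\theta=\theta_*$ and $q=n_*/n$.

### 2.3 Sharp Threshold and Confidence Intervals

Call a random vector $z$ *concentrated* if $\|\mathbb Ezz^T\|\le C$ and
$$
\|z^TBz-\mathbb Ez^TBz\|_{L^p}\le C_p\|B\|_F
$$
for every $p\ge2$ and every matrix $B$, with constants independent of $n$.

Given the second moment bound, a Poincaré inequality with bounded constant suffices. Indeed, it implies $\|f-\mathbb Ef\|_{L^p}\le Cp\|\nabla f\|_{L^p}$, which one applies to $z^TBz$ and then to $|(B+B^T)z|$. Lipschitz images of Gaussian vectors are therefore covered. So are Lipschitz features of nonlinear dynamics driven by Gaussian noise, provided the Lipschitz constants remain bounded after whitening.

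**Assumption 1.** The vector $z=(\Sigma^{-1/2}x,\Gamma^{-1/2}u,\varepsilon/\sigma)$ is concentrated, and $d\le n^{1/c}$.

**Assumption 2.** We have $q\le1-c$ and $\|\Gamma^{1/2}M\Sigma^{1/2}\|\le n^{1/2-c}$.

**Theorem 1.** *Under Assumptions 1–2, $\hat A+\Lambda$ is invertible with overwhelming probability, and*
$$
\sigma^{-2}|\Gamma^{1/2}(\hat\theta-\bar\theta)|^2=\frac q{1-q}+O_\prec(n^{-c/2}).
$$
*If $L$ is a deterministic $d\times d$ matrix with $\|LM\Sigma^{1/2}\|\le n^{-c}\|LM\Sigma^{1/2}\|_F$, then*
$$
|L(\hat\theta-\bar\theta)|^2=\frac{\sigma^2\|LM\Sigma^{1/2}\|_F^2}{n(1-q)}\{1+O_\prec(n^{-c/4})\}.
$$

For $\Lambda=0$ and $L=\Sigma^{1/2}$, the squared error of the fitted value function is thus asymptotic to
$$
\frac{\sigma^2\operatorname{tr}(\Sigma A^{-1}\Sigma A^{-T})}{n-n_*}.
$$
The next result shows that the estimator breaks down at this pole and does not recover below it.

**Theorem 2.** *Let $\Lambda=0$ and $\min_j\rho_j\ge c$, and let Assumption 1 hold. If $d\le n\le\{1+o(1)\}n_*$, then for every fixed $T$,*
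$$
\mathbb P\bigl\{\hat A\theta=\hat b\text{ for some }\theta\text{ with }|\Gamma^{1/2}(\theta-\theta_*)|\le T\sigma\bigr\}\longrightarrow0 .
$$

For on-policy data $\Gamma\preceq4\Sigma$, so the value error diverges as well. When the distribution shift is moderate, Assumption 2 can be checked without knowing the dynamics.

**Proposition 3.** *Suppose $\Sigma-\gamma^2\Sigma'$ is positive definite. Let $\Lambda=\lambda I$, where either $\lambda>0$, or $\lambda=0$ and $n>d$. Then (1) has a solution $s\in(0,1]$ for which*
$$
M^T\Gamma M\preceq(\Sigma-\gamma^2\Sigma'+2\lambda I)^{-1}.
$$
*In particular, on-policy data satisfy $\rho_j^2\ge1-\gamma^2$ and $n_*\le d/(1-\gamma^2)$, with equality when $\Sigma_1=\gamma\Sigma$.*

For comparison, a generic perturbation argument weighs an error of order $\sqrt{d/n}$ against a least singular value of $1-\gamma$. It requires $n$ of order $d/(1-\gamma)^2$.

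We now take $\Lambda=0$ and consider a deterministic functional $a^T\theta_*$ with $a\neq0$. The value of the policy corresponds to the mean initial feature vector. Put
$$
\alpha_0=a^TA^{-1}x,\qquad V=\mathbb E(\alpha_0^2\varepsilon^2)+\frac{n_*}{n-n_*}\,\sigma^2\,\mathbb E\alpha_0^2 .
$$
The first term is the classical variance. Up to normalization, $\mathbb E\alpha_0^2$ is the coverage parameter of Amortila et al. (2026). Define the observable quantities
$$
h_{ij}=\frac1nu_i^T\hat A^{-1}x_j,\qquad \hat e_i=y_i-u_i^T\hat\theta,\qquad \hat\alpha_i=a^T\hat A^{-1}x_i .
$$
With bars denoting averages over $i$, the jackknife estimator and our estimators of $q$ and $V$ are
$$
\hat\theta_J=\hat\theta+\frac{n-1}{n^2}\sum_i\frac{\hat A^{-1}x_i\hat e_i}{1-h_{ii}},\qquad
\hat q=\frac{\sum_{i\ne j}h_{ij}^2}{ns^2+\sum_{i\ne j}h_{ij}^2},\qquad
\hat V=\frac{\overline{\hat\alpha^2\hat e^2}-\hat q\,\overline{\hat\alpha^2}\;\overline{\hat e^2}}{s^2}.
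$$

**Theorem 4.** *Let $\Lambda=0$, let Assumptions 1–2 hold, and suppose $V\ge c\sigma^2\mathbb E\alpha_0^2$. Then $\hat q-n_*/n\to0$ and $\hat V/V\to1$ in probability, and*
$$
\sqrt{n/V}\;a^T(\hat\theta_J-\theta_*)\xrightarrow{\mathcal D}\mathcal N(0,1).
$$
*The same limit holds with $a^T\hat\theta_J$ replaced by $a^T\hat\theta+n^{-1}\mathbb E(\alpha_0\varepsilon\,u^TA^{-1}x)$.*

The condition on $V$ is automatic when $n_*/n\ge c$. The theorem supplies two procedures.

- *Confidence interval:* $a^T\hat\theta_J\pm1.96\sqrt{\hat V/n}$ has asymptotic coverage 95%, and likewise at other levels.
- *Distance to breakdown:* $\hat q$ estimates $n_*/n$ from the same data.

## 3 A Worked Example

Let $x$ and $g$ be independent standard Gaussian vectors, and let $x'=rx+\sqrt{1-r^2}\,g$. Let $y=u^T\theta_*+\varepsilon$ with independent Gaussian $\varepsilon$. These data are on-policy, and
$$
\frac{n_*}d=1+\frac{\gamma^2(1-r^2)}{(1-\gamma r)^2}.
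$$
The FQI threshold $n_\dagger$ of Section 4 is given by the same formula with $|r|$ in place of $r$. By the proof of Theorem 4, the usual sandwich estimator $\overline{\hat\alpha^2\hat e^2}$ is asymptotic to $s^2V/(1-q)$. Table 1 evaluates these formulas.

**Table 1.** Limiting values for $\gamma=0.9$. The last two columns take $n=6d$.

| $r$ | $n_*/d$ | $n_\dagger/d$ | Error inflation $n/(n-n_*)$ | Sandwich$/V$ |
|---|---|---|---|---|
| $-0.9$ | 1.05 | 5.26 | 1.21 | 0.84 |
| $0$ | 1.81 | 1.81 | 1.43 | 0.99 |
| $0.9$ | 5.26 | 5.26 | 8.14 | 5.65 |

The sandwich estimator can err in either direction. The first row also shows that FQI may need five times as many transitions as LSTD, although its population iteration is a contraction.

## 4 Stability of Fitted Q-Iteration

FQI computes $\theta_{k+1}=\hat\Sigma^{-1}(\hat b+\gamma\hat\Sigma_1\theta_k)$. Its threshold involves complex discount factors. For $\zeta\in\mathbb C$ let
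$$
A_\zeta=\Sigma-\zeta\Sigma_1,\qquad \Gamma_\zeta=\Sigma-\zeta\Sigma_1-\bar\zeta\Sigma_1^T+|\zeta|^2\Sigma',
$$
$$
n_*(\zeta)=\operatorname{tr}(\Gamma_\zeta A_\zeta^{-1}\Sigma A_\zeta^{-*}),\qquad n_\dagger=\max_{|\zeta|\le\gamma}n_*(\zeta).
$$

**Assumption 3.** The discount factor $\gamma\in(0,1)$ is fixed and $\Lambda=0$. The vector $(\Sigma^{-1/2}x,\Sigma^{-1/2}x',\varepsilon/\sigma)$ is concentrated. For $|\zeta|\le\gamma$, the least singular value of $\Sigma^{-1/2}A_\zeta\Sigma^{-1/2}$ is at least $c$.

The last condition is a quantitative form of the population stability condition of Perdomo et al. (2023). It holds for on-policy data whenever $c\le1-\gamma$.

**Theorem 5.** *Under Assumption 3 there are constants $c',C>0$ with the following properties.*

*(i) If $n\ge(1+c)n_\dagger$, then with overwhelming probability $\gamma\hat\Sigma^{-1}\hat\Sigma_1$ has spectral radius at most $1/(1+c')$. FQI then converges to $\hat\theta$ from every starting point. From $\theta_0=\theta_*$, it satisfies $\sup_k|\Sigma^{1/2}(\theta_k-\theta_*)|\le C\sigma$.*

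*(ii) If $(1+c)d\le n\le(1-c)n_\dagger$, then even from $\theta_0=\theta_*$,*
$$
\sup_k\,(1-c')^k\,|\Sigma^{1/2}(\theta_k-\theta_*)|/\sigma\longrightarrow\infty\quad\text{in probability}.
$$

*(iii) For on-policy data, $n_*\le n_\dagger\le d/(1-\gamma^2)$.*

## 5 Discussion

For concentrated features, the sample sizes needed by LSTD and FQI are explicit functions of second moments. They sum over all canonical correlations, whereas perturbation bounds charge every direction for the worst one. Above the LSTD threshold, the ratio $n_*/n$ gives the inflation of the error and the correction to the variance, and it can be estimated from the data.

The results have limits. Concentration excludes tabular features and, in general, features split into separate blocks by action. Bounds that assume only bounded features remain necessary there. Transitions are independent, and a single trajectory may have a different threshold. The negative results concern the two unregularized algorithms and are not lower bounds for all estimators. Theorem 5(ii) proves unbounded amplification of the error, but does not assert that an eigenvalue leaves the unit disc.

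# Supplementary Materials

## A Proofs of the Main Text

In Sections A.1–A.6 we replace $(x,u,y,\Lambda)$ by $(\Sigma^{-1/2}x,\Gamma^{-1/2}u,y/\sigma,\Sigma^{-1/2}\Lambda\Gamma^{-1/2})$. This sends $\theta$ to $\Gamma^{1/2}\theta/\sigma$ and $M$ to $\Gamma^{1/2}M\Sigma^{1/2}$, and it preserves $s$, $q$ and $h_{ij}$. Thus $\Sigma=\Gamma=I$, $\sigma=1$ and $\|A\|\le1$.

For use in Theorem 5, we prove Lemmas S2–S3 and Theorem 2 for complex $u$, with $u^*$ in place of $u^T$. In that case $z$ is a bounded complex-linear image of a real concentrated vector. All $\prec$ bounds are uniform in their indices, so they survive polynomially many union bounds.

### A.1 Technical Lemmas

Let $\mathbb E_{k-1}$ denote expectation given the first $k-1$ observations. A quantity indexed by $k$ is *predictable* if it depends only on those observations.

**Lemma S1.** *Let $X_k$ be adapted, and suppose $\mathbb E_{k-1}|X_k|^p\le C_p\beta_k^p$ for all $p$, where $\beta_k$ is predictable and $\beta_k\prec\beta$. Then, for $k,m\le n$,*
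$$
X_k\prec\beta,\qquad \sum_{k\le m}(X_k-\mathbb E_{k-1}X_k)\prec\sqrt n\,\beta .
$$

*Proof.* Set $X_k=0$ when $\beta_k>n^\epsilon\beta$. With overwhelming probability this changes nothing. Burkholder's inequality bounds the $L^p$ norm of the sum by $C_p'n^{1/2+\epsilon}\beta$. Markov's inequality with large $p$ gives both claims. ∎

For predictable $B$, the lemma applies to $z_k^*Bz_k-\mathbb E_{k-1}z_k^*Bz_k$ with $\beta_k=\|B\|_F$, and to $z_k^*Bz_k$ with $\beta_k=\|B\|_1$. It also applies to linear forms, and to products by Hölder's inequality.

We use Gronwall's inequality in the following form. If $0\le f_m\le\beta+Kn^{-1}\sum_{k<m}f_k$ for $m\le n$, then $f_m\le e^K\beta$.

### A.2 Preliminary Results

Let $\mu=\mathbb Ex\varepsilon$, so that $|\mu|\le1$, and define
$$
H_k=M^{-1}+\sum_{i\le k}\Bigl(\frac{x_iu_i^*}{ns}-\frac An\Bigr),\quad
g_k=\sum_{i\le k}\Bigl(\frac{x_i\varepsilon_i}{ns}-\frac\mu n\Bigr),\quad R_k=H_k^{-1},\quad w_k=R_kg_k .
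$$
Then $R_0=M$ and $H_n=(\hat A+\Lambda)/s$. Since $\mu=\Lambda\bar\theta/s$, we have $w_n=\hat\theta-\bar\theta$. We track
$$
Q_k=\|R_k\|_F^2/n,\qquad T_k=\|R_k\|_4^4,\qquad D_k=\operatorname{tr}A(R_k-M).
$$
Put $N_k=(1-qk/n)^{-1}$ and $\phi=(T_0+n)^{1/4}/\sqrt n$. Assumption 2 gives $n^{-1/4}\le\phi\le2n^{-c/2}$.

At step $k$ we drop the index from $(x_k,u_k,\varepsilon_k)$ and write $R=R_{k-1}$,
$$
P=(H_{k-1}-A/n)^{-1},\qquad w^-=P(g_{k-1}-\mu/n),\qquad e=\varepsilon-u^*w^-,
$$
$$
1+\xi=s+u^*Px/n,\qquad \chi=\{u^*Px-\operatorname{tr}(PA)\}/\sqrt n .
$$
Both $P$ and $w^-$ are predictable. The resolvent identity gives
$$
P=R+PAR/n=(I-RA/n)^{-1}R=R(I-AR/n)^{-1}. \tag{A.1}
$$
By the Sherman–Morrison formula, $H_k$ is invertible if $\xi\ne-1$, and
$$
Y_k:=R_k-R_{k-1}=\frac{PAR}n-\frac{Pxu^*P}{n(1+\xi)}, \tag{A.2}
$$
$$
\Delta w_k:=w_k-w_{k-1}=-\frac{P(\mu-Aw_{k-1})}n+\frac{Pxe}{n(1+\xi)}. \tag{A.3}
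$$
The first term on the right of (A.3) equals $w^--w_{k-1}$. Finally, equation (1) yields
$$
\xi=\chi/\sqrt n+D_{k-1}/n+\operatorname{tr}(APAR)/n^2. \tag{A.4}
$$

### A.3 Concentration of the Inverse and of the Estimation Error

**Lemma S2.** *Under Assumptions 1–2, with overwhelming probability all the inverses above exist and $\|R_k\|_4\le C\phi\sqrt n$. Moreover,*
$$
Q_k=qN_k+O_\prec(\phi),\qquad D_k\prec\phi\sqrt n,\qquad \xi\prec n^{-1/2}.
$$
*For predictable $B_k$ with $\|PB_kP\|_1\le\beta$,*
$$
\sum_{k\le m}\operatorname{tr}(B_kY_k)\prec\beta/\sqrt n. \tag{A.5}
$$

*Proof.* Let $K\ge1$ be a constant to be chosen. Let $\tau$ be the first $k$ at which $H_k$ is singular or one of
$$
Q_k\le2/c,\qquad T_k\le K\phi^4n^2,\qquad |D_k|\le\sqrt n
$$
fails. We work on the predictable events $\{k\le\tau\}$ and take $m\le\min(\tau,n)$. Constants $C$ may depend on $K$.

By (A.1), $P$ exists, and its Schatten norms are those of $R$ times $1+O(n^{-1/2})$. Hence $\|P\|_F\le C\sqrt n$ and $\|P\|\le\|P\|_4\le C\phi\sqrt n$. Lemma S1 and (A.4) give $\chi\prec1$ and $\xi\prec n^{-1/2}$. In particular, $H_k$ is invertible with overwhelming probability.

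*Linear terms.* Substituting $R=P-PAR/n$ in (A.2) gives
$$
\operatorname{tr}(BY_k)=-\frac{u^*PBPx-\operatorname{tr}(PBPA)}n+\frac{\xi\,u^*PBPx}{n(1+\xi)}-\frac{\operatorname{tr}(RBPAPA)}{n^2}. \tag{A.6}
$$
The first terms are martingale differences, with sum $O_\prec(\beta/\sqrt n)$. The second term is $O_\prec(\beta n^{-3/2})$. The third is $O(\beta\phi n^{-3/2})$, because $\|RBP\|_1\le2\beta$. This proves (A.5).

*The trace.* Take $B=A$ in (A.6), so that $\|PAP\|_1\le Cn$ and $\|PAP\|_F\le C\phi^2n$. The first and third terms have sums $O_\prec(\phi\sqrt n)$. Also
$$
u^*PAPx/n=\omega_k+O_\prec(\phi^2),\qquad \omega_k=\operatorname{tr}(PAPA)/n, \tag{A.7}
$$
where $\omega_k$ is predictable and $|\omega_k|\le C$. By (A.4), the second term of (A.6) equals
$$
\omega_k\chi/\sqrt n+\omega_kD_{k-1}/n+O_\prec(\phi/\sqrt n).
$$
The martingale differences $\omega_k\chi/\sqrt n$ have sum $O_\prec(1)$. Thus $|D_m|\le Cn^{-1}\sum_{k<m}|D_k|+O_\prec(\phi\sqrt n)$, and Gronwall's inequality gives $D_m\prec\phi\sqrt n$.

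*The Frobenius norm.* Since $\|P^*P\|_F\le C\phi^2n$, both $|Px|^2/n$ and $|P^*u|^2/n$ equal $Q_{k-1}+O_\prec(\phi^2)$. Together with $\|PAR\|_F/n\le C\phi^2$, this gives $\|Y_k\|_F^2=Q_{k-1}^2+O_\prec(\phi^2)$. Now
$$
n(Q_k-Q_{k-1})=2\operatorname{Re}\operatorname{tr}(R^*Y_k)+\|Y_k\|_F^2 ,
$$
and $\|PR^*P\|_1\le C\phi n^{3/2}$. By (A.5),
$$
Q_m=q+\frac1n\sum_{k<m}Q_k^2+O_\prec(\phi).
$$
The sequence $qN_m$ satisfies the same relation with error $O(1/n)$. Both sequences are at most $2/c$ before $\tau$. Gronwall's inequality gives $Q_m=qN_m+O_\prec(\phi)$.

*The fourth Schatten norm.* Expanding $\|(R+Y_k)^*(R+Y_k)\|_F^2$ gives
$$
T_k-T_{k-1}\le4\operatorname{Re}\operatorname{tr}(R^*RR^*Y_k)+2\|Y_kR^*\|_F^2+\bigl(2\|R^*Y_k\|_F+\|Y_k\|_F^2\bigr)^2 .
$$
Since $\|PR^*RR^*P\|_1\le C\phi^5n^{5/2}$, the linear terms have sum $O_\prec(\phi^5n^2)$. With overwhelming probability, $|Px|^2$ and $|P^*u|^2$ are at most $3n/c$, and $|\xi|\le1/2$. The remaining terms are then at most
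$$
C_c\{1+(|R^*Px|^2+|RP^*u|^2)/n\}+C\phi^6n ,
$$
where $C_c$ depends only on $c$. Each of the two quadratic forms has conditional mean at most $2T_{k-1}$, and its centered sum is $O_\prec(\phi^4n^{5/2})$. After enlarging $C_c$, we obtain
$$
T_m\le T_0+C_cn+\frac{C_c}n\sum_{k<m}T_k+O_\prec(\phi^5n^2).
$$
Hence $T_m\le(C_c+2)e^{C_c}\phi^4n^2$ with overwhelming probability.

Choose $K>(C_c+2)e^{C_c}$. The bounds just proved exclude every stopping condition at $m=\min(\tau,n)$. Therefore $\tau>n$ with overwhelming probability. ∎

**Lemma S3.** *Let Assumptions 1–2 hold. In the definitions of $\mu$ and $w_k$, allow $\varepsilon$ to be any real linear form in $z$ with bounded coefficient vector and $\mathbb E\varepsilon^2=1$. Then, for every deterministic unit vector $f$,*
$$
f^*w_k\prec\phi,\qquad 1+|w_k|^2=N_k+O_\prec(\phi),\qquad \mathbb E_{k-1}|e|^2=N_k+O_\prec(\phi).
$$
*For predictable $f_k$ with $|P^*f_k|\prec\beta$,*
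$$
\sum_{k\le m}f_k^*\Delta w_k\prec\beta/\sqrt n. \tag{A.8}
$$

*Proof.* Stop as before, and also when $|w_k|^2>2/c$. Then $|w^--w_{k-1}|\le C\phi/\sqrt n$ and $\mathbb E_{k-1}xe=\mu-Aw^-$. Equation (A.3) becomes
$$
\Delta w_k=\frac{P(xe-\mathbb E_{k-1}xe)}n-\frac{\xi Pxe}{n(1+\xi)}-\frac{PA(w^--w_{k-1})}n .
$$
After multiplication by $f_k^*$, the last two terms are $O_\prec(\beta n^{-3/2})$. Lemma S1 applied to the first term proves (A.8). For bounded $f_k$ we may take $\beta=\phi\sqrt n$. This gives $f^*w_m\prec\phi$ and $\sum_{k\le m}w_{k-1}^*\Delta w_k\prec\phi$.

Since $|\mathbb Eu\varepsilon|\le1$, it follows that
$$
\mathbb E_{k-1}|e|^2=1-2\operatorname{Re}(\mathbb Eu\varepsilon)^*w^-+|w^-|^2=1+|w_{k-1}|^2+O_\prec(\phi).
$$
By (A.3), $n|\Delta w_k|^2=Q_{k-1}|e|^2+O_\prec(\phi)$. Summing, and using Lemmas S1–S2, we get
$$
1+|w_m|^2=1+\frac1n\sum_{k<m}qN_k(1+|w_k|^2)+O_\prec(\phi).
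$$
The sequence $N_m$ satisfies this relation with error $O(1/n)$. Gronwall's inequality gives the claim and excludes the additional stopping condition. ∎

Now let the data be real. Take $a$ with $|M^Ta|=1$, and put $v_k=R_k^Ta$ and $\alpha=a^TPx$. Apply Lemma S3 with $x$ and $u$ interchanged, $M$ transposed, and $\varepsilon=x^Tv_0$. The resulting error process is $v_0-v_k$, and its residual is $\alpha$. Hence (A.8) holds for $\Delta v_k$ under the condition $|Pf_k|\prec\beta$, and
$$
|v_k|^2=N_k+O_\prec(\phi),\qquad \mathbb E_{k-1}\alpha^2=N_k+O_\prec(\phi),\qquad a^Tw_k\prec n^{-1/2}. \tag{A.9}
$$
The last bound follows from the first and from (A.8) with $f_k=a$.

### A.4 Proof of Theorem 1

Invertibility and the first formula follow from Lemmas S2–S3 with $k=n$.

For the second formula, normalize $\|LM\|_F=1$, put $\psi=n^{-c/4}$, and let $a_j^T$ be the rows of $L$. Polarization of (A.9) gives
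$$
a_j^TR_kR_k^Ta_l=N_k\,a_j^TMM^Ta_l+O_\prec(\phi)\,|M^Ta_j|\,|M^Ta_l| .
$$
Consequently $\|LR_k\|_F^2=N_k+O_\prec(\phi)$ and $\|LR_k\|\prec\psi$. By (A.1), the same holds for $LP$. Applying the last bound of (A.9) to each row gives $|Lw_k|\prec n^{-1/2}$.

Write
$$
|Lw_n|^2=2\sum_k(L^TLw_{k-1})^T\Delta w_k+\sum_k|L\Delta w_k|^2 .
$$
The first sum is $O_\prec(\psi/n)$, by (A.8) with $\beta=\psi/\sqrt n$. Lemma S1 gives $|LPx|^2=N_k+O_\prec(\psi)$, so (A.3) gives $n^2|L\Delta w_k|^2=N_ke^2+O_\prec(\psi)$. Lemmas S1 and S3 now yield
$$
n|Lw_n|^2=\frac1n\sum_kN_k^2+O_\prec(\psi)=\frac1{1-q}+O_\prec(\psi).\qquad ∎
$$

### A.5 Proof of Theorem 2

We use the Hermitization of Girko (1984) and a leave-one-out calculation in the manner of Silverstein and Bai (1995).

*Reduction to a resolvent.* Put $g=\mathbb Eu\varepsilon$. Since $\mathbb Ex\varepsilon=0$,
$$
c|g|\le|Ag|=|\mathbb Ex(\varepsilon-u^*g)|\le(1-|g|^2)^{1/2}.
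$$
The second moment matrix $\tilde\Gamma$ of $(u,\varepsilon)$ therefore has a bounded inverse. The vector $\tilde u=\tilde\Gamma^{-1/2}(u,\varepsilon)$ is isotropic, and $(x,\tilde u)$ is concentrated.

Let $\tilde A=\mathbb Ex\tilde u^*$ and $H=n^{-1}\sum_ix_i\tilde u_i^*$. The matrix $\tilde A\tilde A^*-AA^*$ is positive semidefinite and has rank at most one. By interlacing, the singular values $\tilde\rho_j$ of $\tilde A$ lie in $[c,1]$ and satisfy $\sum_j\tilde\rho_j^{-2}\ge n_*-c^{-2}$.

Suppose $\theta=\theta_*+w$ solves $\hat A\theta=\hat b$ with $|w|\le T$. Then $p=\tilde\Gamma^{1/2}(-w,1)$ satisfies $Hp=0$ and $|p|\le1+T$. The bounded deterministic vector $f=\tilde\Gamma^{-1/2}(0,1)$ satisfies $f^*p=1$. For every $\eta>0$, the matrix $\eta^2(H^*H+\eta^2I)^{-1}$ dominates the projection onto $p$. By Markov's inequality, the probability in the theorem is at most
$$
(1+T)^2\,\mathbb E\,\eta^2f^*(H^*H+\eta^2I)^{-1}f. \tag{A.10}
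$$

*The expected resolvent.* Fix $\eta$. In this step constants may depend on it. Let
$$
Z_i=\begin{pmatrix}x_i&0\\0&\tilde u_i\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad G=\Bigl(\eta I+\frac1n\sum_iZ_iJZ_i^*\Bigr)^{-1}.
$$
Then $\|G\|\le1/\eta$, and the blocks of $G$ are
$$
G_{11}=\eta(HH^*+\eta^2I)^{-1},\quad G_{22}=\eta(H^*H+\eta^2I)^{-1},\quad G_{21}=-G_{12}^*=H^*(HH^*+\eta^2I)^{-1}.
$$
Let $G'$ be defined in the same way without $Z=Z_n$. Put $m=\mathbb E\operatorname{tr}G'_{11}/n$ and $\delta=\mathbb E\operatorname{tr}(G'_{21}\tilde A)/n$. We have $d/n\ge c^2-o(1)$, and $\mathbb E\|H\|_F^2\le Cd$ with or without the last observation. Jensen's inequality therefore bounds $m$ away from zero.

Changing one observation changes $G'$ by a matrix of rank at most four and norm at most $2/\eta$. By the bounded differences inequality, the normalized traces in $m$ and $\delta$ are within $O_\prec(n^{-1/2})$ of their means. Also $\operatorname{tr}G'_{22}-\operatorname{tr}G'_{11}=1/\eta$. Concentration of $(x,\tilde u)$ now gives
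$$
J^{-1}+\frac1nZ^*G'Z=\Omega^{-1}+\mathcal E,\qquad \|\mathcal E\|\prec n^{-1/2},
$$
where $\Omega$ is the bounded matrix
$$
\Omega=\begin{pmatrix}\beta&t\\-\bar t&\beta\end{pmatrix},\qquad \beta=\frac m{m^2+|1+\delta|^2},\qquad t=\frac{1+\bar\delta}{m^2+|1+\delta|^2}.
$$

The resolvent identity gives $G'Z=GZJ(\Omega^{-1}+\mathcal E)$. For deterministic unit vectors $f_1,f_2$, we have $|f_1^*G'Z|\prec1$ and $|Z^*f_2|\prec1$. It follows that $|f_1^*GZ|\prec1$ and
$$
f_1^*(GZJ-G'Z\Omega)Z^*f_2\prec n^{-1/2},\qquad f_1^*(G-G')f_2\prec n^{-1}.
$$
These variables have polynomially bounded second moments, so their expectations tend to zero uniformly in $f_1,f_2$. By exchangeability, $I=\eta\,\mathbb EG+\mathbb E\,GZJZ^*$. Since $G'$ is independent of $Z$, we conclude that
$$
\Bigl\|\mathbb EG-\begin{pmatrix}\omega I&t\tilde A\\-\bar t\tilde A^*&\omega I\end{pmatrix}^{-1}\Bigr\|\longrightarrow0,\qquad \omega=\eta+\beta, \tag{A.11}
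$$
and likewise for $\mathbb EG'$. The displayed inverse has norm at most $1/\omega$. Hence (A.10) is at most $(1+T)^2|f|^2\eta/\omega+o(1)$.

*The limiting equations.* Pass to a subsequence along which $m$, $\delta$ and the measure with mass $1/n$ at each $\tilde\rho_j$ converge. The limit measure $\nu$ is supported on $[c,1]$, has mass $\ell\in[c^2,1]$, and satisfies $\int\rho^{-2}d\nu\ge1$. By (A.11), the limits obey
$$
m=\int\frac{\omega\,d\nu}{\omega^2+|t|^2\rho^2},\qquad \delta=\int\frac{\bar t\rho^2\,d\nu}{\omega^2+|t|^2\rho^2}.
$$
Thus $\omega m+t\delta=\ell$. The definitions of $\beta$ and $t$ give $\beta m+t(1+\delta)=1$ and $\beta=m(\beta^2+|t|^2)$. Subtracting shows that $t=1-\ell+\eta m$, so $t$ is real and $t\ge\eta m$.

Put $\pi=\eta/\omega\in(0,1]$ and $r=t/\omega$. From $\beta\ge mt^2$,
$$
1-\pi=\frac\beta\omega\ge\int\frac{r^2\,d\nu}{1+r^2\rho^2}\ge\frac1{1+(cr)^{-2}}\ge1-(cr)^{-2}.
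$$
Hence $r\le c^{-1}\pi^{-1/2}$. From $t\ge\eta m$,
$$
r\ge\pi m\ge\frac{\pi^2\ell}{\eta(1+r^2)}.
$$
The two inequalities imply $\pi^{7/2}\le2\eta/c^5$. This holds along every convergent subsequence. The upper limit of (A.10) is therefore at most $C(1+T)^2\eta^{2/7}$, with $C$ independent of $\eta$. Let $\eta\downarrow0$. ∎

### A.6 Proof of Theorem 4

Here $\mu=0$ and $s\ge c$. Normalize $|M^Ta|=1$ and put
$$
V_0=\mathbb E\alpha_0^2\varepsilon^2,\qquad b_0=\mathbb E(\alpha_0\varepsilon\,u^TMx)/\sqrt n,\qquad U_k=R_k/\sqrt n .
$$
Then $V=V_0-1+N_n$. The next lemma shows that the accumulated estimation error enters the fourth moments as independent noise would.

**Lemma S4.** *Uniformly in $k$,*
$$
\mathbb E_{k-1}\alpha e\prec\phi,\qquad \mathbb E_{k-1}\alpha^2e^2=V_0-1+N_k^2+O_\prec(\phi),\qquad \mathbb E_{k-1}\chi\alpha e=b_0+O_\prec(\phi).
$$

*Proof.* By stopping, we may assume that $|v_k|$, $|w_k|$ and $\|U_k\|_F$ are bounded. Put $p=Px/\sqrt n$ and $p'=P^Tu/\sqrt n$. Up to errors of Euclidean or Frobenius norm $O_\prec(\phi/\sqrt n)$,
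$$
\Delta v_k=-\alpha p'/\sqrt n,\qquad \Delta w_k=ep/\sqrt n,\qquad \Delta U_k=-pp'^T/\sqrt n. \tag{A.12}
$$

Let $F_k=v_k^TAw_k$, so that $F_0=0$ and $\mathbb E_{k-1}\alpha e=-F_{k-1}+O(n^{-1/2})$. In $F_k-F_{k-1}$, the terms with one increment have sum $O_\prec(\phi)$ by (A.8). By (A.7) and (A.12), the remaining term is $-\omega_k\alpha e/n+O_\prec(\phi/n)$. Lemma S1 gives $F_m=n^{-1}\sum_{k\le m}\omega_kF_{k-1}+O_\prec(\phi)$. Gronwall's inequality proves the first claim.

For the other claims, let $\kappa(f_1,f_2,f_3,f_4)$ be $\mathbb E\prod_jf_j^Tz$ minus its three products of second moments. This is a symmetric four-linear form, which we extend linearly to matrices in a pair of slots. With $\Xi=\mathbb Ezz^T$,
$$
\kappa(B,B')=\operatorname{Cov}(z^TBz,z^TB'z)-\operatorname{tr}(B\Xi B'\Xi)-\operatorname{tr}(B\Xi B'^T\Xi).
$$
Assumption 1 therefore gives
$$
|\kappa(B,B')|\le C\|B\|_F\|B'\|_F. \tag{A.13}
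$$
Regard $v_k$, $\tilde w_k=(0,-w_k,1)$ and $U_k$ as the coefficients, in terms of $z$, of $v_k^Tx$, $\varepsilon-u^Tw_k$ and $u^TU_kx$. We claim that
$$
\kappa(v_k,v_k,\tilde w_k,\tilde w_k)\quad\text{and}\quad\kappa(v_k,\tilde w_k,U_k)
$$
stay within $O_\prec(\phi)$ of their initial values. To see this, expand their increments multilinearly.

Terms with at least three increments are $O_\prec(n^{-3/2})$. Terms with exactly one vector increment have bounded predictable coefficients, so their sum is $O_\prec(\phi)$ by (A.8). A term containing only $\Delta U_k$ equals $\operatorname{tr}(B_kY_k)/\sqrt n$ with $\|B_k\|_F\le C$. Since $\|PB_kP\|_1\le C\phi^2n$, these terms have sum $O_\prec(\phi^2)$ by (A.5).

It remains to show that every term with two increments is $O_\prec(\phi/n)$. Both $p$ and $p'$ have the form $Jz$, where $J$ is predictable, $\|J\|_4\le C\phi$ and $\|J\|_F\le C$. By (A.12), it suffices to prove
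$$
\kappa(J_1z,J_2z,B)\prec\phi,\qquad \kappa(f,J_1z,J_2z,J_3z)\prec\phi
$$
for such matrices $J_i$ and for predictable $B,f$ with $\|B\|_F,|f|\le C$.

By (A.13), the first expression is a quadratic form whose matrix has nuclear norm at most $C\phi^2$. For the second, let $\mathbf e_j$ be the coordinate vectors and put $K_j=\kappa(f,\mathbf e_j,\cdot,\cdot)$. The expression is the inner product of $J_1z$, whose norm is $O_\prec(1)$, with the vector $(z^TJ_2^TK_jJ_3z)_j$. The conditional mean of this vector is $\kappa(f,\cdot,J_2\Xi J_3^T)$, which has norm at most $C\phi^2$. By Minkowski's inequality, the squared conditional $L^r$ norm of its fluctuation is at most a constant $C_r$ times
$$
\sum_j\|J_2^TK_jJ_3\|_F^2\le C\phi^2\sum_l\|\kappa(f,\cdot,\cdot,J_3\mathbf e_l)\|_F^2\le C\phi^2\|J_3\|_F^2 .
$$
The last step uses the symmetry of $\kappa$ and (A.13). This proves the claim.

The coefficients of $\alpha$, $e$ and $\chi$ differ from $v_{k-1}$, $\tilde w_{k-1}$ and $U_{k-1}$ by $O(n^{-1/2})$. The moment $\mathbb E_{k-1}\alpha^2e^2$ is its $\kappa$ term plus $\mathbb E_{k-1}\alpha^2\,\mathbb E_{k-1}e^2+2(\mathbb E_{k-1}\alpha e)^2$, and the initial $\kappa$ term is $V_0-1$. This gives the second formula. The moment $\mathbb E_{k-1}\chi\alpha e$ is its $\kappa$ term plus two pairings, each bounded by $C\|P\|/\sqrt n\le C\phi$. The same is true of $b_0$, which gives the third formula. ∎

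*The limit law.* By (A.4) and Lemma S2, $\xi=\chi/\sqrt n+O_\prec(\phi/\sqrt n)$. The expansion in the proof of Lemma S3 gives
$$
a^T\Delta w_k=\frac{\alpha e-\mathbb E_{k-1}\alpha e}n-\frac{\chi\alpha e}{n^{3/2}}+O_\prec(\phi n^{-3/2}).
$$
By Lemmas S1 and S4,
$$
\sqrt n\,a^Tw_n+b_0=\frac1{\sqrt n}\sum_k(\alpha e-\mathbb E_{k-1}\alpha e)+O_\prec(\phi).
$$
After stopping, the variables $\alpha e$ have bounded conditional fourth moments. Their average conditional variance is $V_0-1+n^{-1}\sum_kN_k^2+O_\prec(\phi)=V+O_\prec(\phi)$. The martingale central limit theorem yields
$$
(\sqrt n\,a^Tw_n+b_0)/\sqrt V\xrightarrow{\mathcal D}\mathcal N(0,1). \tag{A.14}
$$
This is the last assertion of the theorem.

*Leave-out averages.* For a set $\mathcal I$ of at most four indices, let $\hat\theta_{(\mathcal I)}$ be the estimator computed without those observations. Put
$$
P_{\mathcal I}=\Bigl(\frac1{ns}\sum_{l\notin\mathcal I}x_lu_l^T\Bigr)^{-1},\qquad S_{\mathcal I}=\bigl(P_{\mathcal I}^Ta,\ \hat\theta_{(\mathcal I)}-\theta_*,\ P_{\mathcal I}/\sqrt n\bigr).
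$$
Let $\alpha_i,e_i,\chi_i,\xi_i$ be the step-$n$ quantities obtained when observation $i$ is placed last.

**Lemma S5.** *Up to errors that tend to zero in probability,*
$$
\overline{\alpha^2}=\overline{e^2}=N_n,\qquad \overline{\alpha^2e^2}=V_0-1+N_n^2,\qquad \overline{\chi\alpha e}=b_0,\qquad \frac1{n^3}\sum_{i\ne j}(u_i^TP_{\{i,j\}}x_j)^2=qN_n .
$$

*Proof.* If $\mathcal I$ consists of the last $r$ indices, then $P_{\mathcal I}=(H_{n-r}-rA/n)^{-1}$ and $\hat\theta_{(\mathcal I)}-\theta_*=P_{\mathcal I}g_{n-r}$. The resolvent identity and (A.12) give $|S_{\mathcal I}-S_\emptyset|\prec n^{-1/2}$, where the last component is measured in Frobenius norm. By exchangeability, this holds for every $\mathcal I$.

Redefine $S_{\mathcal I}$ to be zero when it is undefined or its norm exceeds a large constant. With overwhelming probability this changes nothing, and now $\mathbb E|S_{\mathcal I}-S_{\mathcal J}|^2\to0$.

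Each expression in the lemma is, up to a factor $1+O(1/n)$, an average of a kernel $f(S_{\mathcal I};z_{\mathcal I})$ over single indices or ordered pairs. By Assumption 1, the map $S\mapsto f(S;\cdot)$ is bounded and Lipschitz into $L^2$ on bounded sets. Center each kernel conditionally on $S_{\mathcal I}$.

For disjoint $\mathcal I$ and $\mathcal J$, replace both $S_{\mathcal I}$ and $S_{\mathcal J}$ by $S_{\mathcal I\cup\mathcal J}$. This changes the expected product of the two centered kernels by $o(1)$. After the replacement, that expectation is zero by conditional independence. Overlapping pairs $(\mathcal I,\mathcal J)$ form a fraction $O(1/n)$ of all pairs. Hence the centered averages tend to zero in $L^2$. The conditional means are given by Lemmas S2–S4 and (A.9). ∎

*The jackknife.* Equations (A.2)–(A.3) at the last step give
$$
\hat\alpha_i=\frac{\alpha_i}{1+\xi_i},\qquad \hat e_i=\frac{se_i}{1+\xi_i},\qquad 1-h_{ii}=\frac s{1+\xi_i}. \tag{A.15}
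$$
The normal equations state that $\sum_i\hat\alpha_i\hat e_i=0$, so $\sum_i\alpha_ie_i/(1+\xi_i)^2=0$. Therefore
$$
a^T(\hat\theta_J-\hat\theta)=\frac{n-1}{n^2}\sum_i\frac{\alpha_ie_i}{1+\xi_i}=\frac{n-1}{n^2}\sum_i\frac{\xi_i\alpha_ie_i}{(1+\xi_i)^2}.
$$
It follows that $\sqrt n\,a^T(\hat\theta_J-\hat\theta)=\overline{\chi\alpha e}+O_\prec(\phi)=b_0+o_{\mathbb P}(1)$. Together with (A.14), this gives the limit law of $\hat\theta_J$.

*The variance estimator.* For $i\ne j$, let $\Omega$ be the $2\times2$ matrix with entries $u_l^TP_{\{i,j\}}x_{l'}/n$ for $l,l'\in\{i,j\}$. By Woodbury's identity, the corresponding block of $(h_{ll'})$ is $I-s(sI+\Omega)^{-1}$. Lemmas S1–S2 give $sI+\Omega=I+O_\prec(n^{-1/2})$. Hence
$$
h_{ij}=\frac sn\,u_i^TP_{\{i,j\}}x_j\,\{1+O_\prec(n^{-1/2})\}.
$$
By Lemma S5, $(ns^2)^{-1}\sum_{i\ne j}h_{ij}^2=q/(1-q)+o_{\mathbb P}(1)$, so $\hat q-q\to0$ in probability. Finally, (A.15) and Lemma S5 give
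$$
\hat V=V_0-1+N_n^2-qN_n^2+o_{\mathbb P}(1)=V+o_{\mathbb P}(1).\qquad ∎
$$

### A.7 Proof of Proposition 3 and Theorem 5

*Proof of Proposition 3.* We return to the original coordinates. Put $W_0=\Sigma-\gamma^2\Sigma'$. Direct expansion gives $A+A^T=\Gamma+W_0$. The eigenvalues of $A$ thus have positive real parts, and $0\le\operatorname{tr}A(A+\kappa I)^{-1}\le d$ for $\kappa\ge0$.

The function $\kappa\mapsto\kappa\{1-n^{-1}\operatorname{tr}A(A+\kappa I)^{-1}\}$ is continuous, vanishes at zero, and tends to infinity. If $\lambda>0$, it takes the value $\lambda$ at some $\kappa\ge\lambda$, and $s=\lambda/\kappa$ solves (1). If $\lambda=0$, take $\kappa=0$ and $s=1-d/n$.

With $W=W_0+2\kappa I$, we have $\Gamma=M^{-1}+M^{-T}-W$. Therefore
$$
M^T\Gamma M=W^{-1}-(M-W^{-1})^TW(M-W^{-1})\preceq(W_0+2\lambda I)^{-1}. \tag{A.16}
$$
For on-policy data and $\kappa=0$, we have $W=(1-\gamma^2)\Sigma$. Equality holds in (A.16) when $A=W$, that is, when $\Sigma_1=\gamma\Sigma$. ∎

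*Proof of Theorem 5.* Normalize $\Sigma=I$ and $\sigma=1$. Put $u_\zeta=x-\bar\zeta x'$, so that $\mathbb Exu_\zeta^*=A_\zeta$ and $\mathbb Eu_\zeta u_\zeta^*=\Gamma_\zeta$. For small $c'$, on the disc $|\zeta|\le(1+c')\gamma$,
$$
(c/2)^2I\preceq A_\zeta^*A_\zeta\preceq\Gamma_\zeta\preceq CI .
$$
The vectors $(x,\Gamma_\zeta^{-1/2}u_\zeta,\varepsilon)$ are thus uniformly concentrated, and the canonical correlations of $x$ and $u_\zeta$ are bounded below. Moreover, $n_*(\zeta)\ge d$, and $n_*(\cdot)$ is $Cd$-Lipschitz on the disc.

Write $\hat A_\zeta=\hat\Sigma-\zeta\hat\Sigma_1$ and $\hat g=n^{-1}\sum_ix_i\varepsilon_i$. In both (i) and (ii), $\hat\Sigma$ is invertible with overwhelming probability, by Lemma S2 at $\zeta=0$. If $\theta_0=\theta_*$, then
$$
\theta_{k+1}-\theta_k=(\gamma\hat\Sigma^{-1}\hat\Sigma_1)^k\hat\Sigma^{-1}\hat g .
$$
Whenever the series converges, it follows that
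$$
\hat A_{t\gamma}\sum_{k\ge0}t^k(\theta_{k+1}-\theta_k)=\hat g. \tag{A.17}
$$

(i) For small $c'$, we have $n_*(\zeta)/n\le(1+c/2)/(1+c)$ on the disc. Apply Lemmas S2–S3 at the points of an $n^{-3}$-net. With overwhelming probability, $\|\hat A_\zeta^{-1}\|\le C\sqrt n$ and $|\hat A_\zeta^{-1}\hat g|\le C$ at all these points. Since $\|\hat\Sigma_1\|\prec n$, a Neumann series extends both bounds to the whole disc.

Invertibility on the disc gives the bound on the spectral radius. Cauchy's estimate for $t\mapsto\hat A_{t\gamma}^{-1}\hat g$ gives $|\theta_{k+1}-\theta_k|\le C(1+c')^{-k}$. Summing over $k$ proves (i).

(ii) Shrink a maximizer of $n_*(\zeta)$ toward the origin. For small $c'$, this gives a deterministic $t$ with $|t|\le1-2c'$ and $n_*(t\gamma)\ge n$. Suppose $(1-c')^k|\theta_k-\theta_*|\le T$ for all $k$. Then the series in (A.17) converges to a solution of $\hat A_{t\gamma}w=\hat g$ with $|w|\le CT$. By Theorem 2, applied to $(x,u_{t\gamma},\varepsilon)$, the probability of this event tends to zero for every $T$.

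(iii) We have $n_*=n_*(\gamma)\le n_\dagger$. For on-policy data, $\Gamma_\zeta=A_\zeta+A_\zeta^*-(1-|\zeta|^2)I$. The calculation (A.16), with adjoints in place of transposes, gives $n_*(\zeta)\le d/(1-|\zeta|^2)$. ∎

## References

Akemann, G., Byun, S.-S. and Kang, N.-G. (2021). A non-Hermitian generalisation of the Marchenko–Pastur distribution: from the circular law to multi-criticality. *Annales Henri Poincaré* 22. arXiv:2004.07626.

Amortila, P., Huang, A., Krishnamurthy, A. and Jiang, N. (2026). A unifying view of coverage in linear off-policy evaluation. arXiv:2601.19030.

Bordenave, C. and Capitaine, M. (2016). Outlier eigenvalues for deformed i.i.d. random matrices. *Communications on Pure and Applied Mathematics* 69.

Bradtke, S. J. and Barto, A. G. (1996). Linear least-squares algorithms for temporal difference learning. *Machine Learning* 22.

Brellmann, D., Berthier, E., Filliat, D. and Frehse, G. (2024). On double descent in reinforcement learning with LSTD and random features. *ICLR*. arXiv:2310.05518.

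Cheng, C. and Montanari, A. (2024). Dimension free ridge regression. *Annals of Statistics* 52.

Dobriban, E. and Wager, S. (2018). High-dimensional asymptotics of prediction: ridge regression and classification. *Annals of Statistics* 46.

Duan, Y. and Wang, M. (2020). Minimax-optimal off-policy evaluation with linear function approximation. arXiv:2002.09516.

El Karoui, N. and Purdom, E. (2018). Can we trust the bootstrap in high-dimensions? The case of linear models. *Journal of Machine Learning Research* 19.

Ernst, D., Geurts, P. and Wehenkel, L. (2005). Tree-based batch mode reinforcement learning. *Journal of Machine Learning Research* 6.

Girko, V. L. (1984). Circular law. *Theory of Probability and Its Applications* 29.

Lazaric, A., Ghavamzadeh, M. and Munos, R. (2012). Finite-sample analysis of least-squares policy iteration. *Journal of Machine Learning Research* 13.

Lin, L., Su, F., Mou, W., Ding, P. and Wainwright, M. J. (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909.

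Perdomo, J. C., Krishnamurthy, A., Bartlett, P. and Kakade, S. (2023). A complete characterization of linear estimators for offline policy evaluation. *Journal of Machine Learning Research* 24. arXiv:2203.04236.

Silverstein, J. W. and Bai, Z. D. (1995). On the empirical distribution of eigenvalues of a class of large dimensional random matrices. *Journal of Multivariate Analysis* 54.

Thomas, V. (2022). On the role of overparameterization in off-policy temporal difference learning with linear function approximation. *NeurIPS*.

Vinayak and Benet, L. (2014). Spectral domain of large nonsymmetric correlated Wishart matrices. arXiv:1403.7250.
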